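\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathscr{T}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\BL}{\tau^{\mathrm{BL}}}
\newcommand{\IK}{\tau^{\mathrm{IK}}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\title[Bismut-Lott torsion and Igusa-Klein torsion]
{Comparing the Bismut-Lott and Igusa-Klein torsions \\ without the gluing formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
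For a fibration with closed oriented fiber and unipotent fiberwise cohomology,
Puchol, Zhang and Zhu expressed the Bismut-Lott torsion class in terms of the
Igusa-Klein torsion. Their proof rests on the gluing formula for analytic
torsion forms. We prove the same theorem without that formula. Igusa's
additivity axiom is obtained by rotating the necks of two doubles into each
other. The rotation is a bounded perturbation of the de Rham operator on a
fixed closed manifold, and one resolvent estimate controls it at large time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Reidemeister-Franz torsion of a unitarily flat bundle is computed from a
triangulation, and the Ray-Singer torsion from the spectrum of the Laplacian.
Cheeger \cite{c} and M\"uller \cite{m} showed that they agree, and Bismut and
Zhang \cite{bz} treated all flat bundles. Both invariants have versions for
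fibrations: the analytic torsion forms of Bismut and Lott \cite{bl}
(BL-torsion) and the Igusa-Klein classes \cite{ig} (IK-torsion). For fibrations
carrying a fiberwise Morse function, the two are related by the work of Bismut
and Goette \cite{bg} and of Goette; see the survey \cite{g}.

Igusa \cite{ig2} characterized the span of IK-torsion and the
Miller-Morita-Mumford class by two axioms, transfer and additivity. For
BL-torsion, transfer was already available from a theorem of Ma \cite{ma}.
Additivity stayed open until Puchol, Zhang and Zhu \cite{pzz2} proved a gluing
formula for analytic torsion forms, in a $76$-page paper combining an adiabatic
limit with a Witten deformation. They deduced the comparison theorem in
\cite{pzz}. Yan \cite{yan} then simplified the proof of the gluing formula,
using a Witten deformation alone. See also \cite{so} for gluing by analytic
surgery, and \cite{py} for an approach to the comparison through generalized
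Morse functions. These proofs of the gluing formula follow the torsion forms
through a singular degeneration, and need heat kernel estimates which are
uniform in it.

Here we prove additivity directly. The manifold stays closed, its metric stays
fixed, and the operator varies by a bounded term over a compact interval. We do
not recover the gluing formula for general flat bundles, which the comparison
does not need.

\medskip
\noindent\textbf{Torsion classes.}
Call a flat complex vector bundle \emph{admissible} if it has a filtration by
flat subbundles whose factors admit flat Hermitian metrics, and
\emph{unipotent} if the factors can be taken trivial. Both properties pass to
subbundles, quotients and extensions.

Let $\pi:M\to S$ be a smooth fibration with closed fiber $Z$. Let $F$ be a
unitarily flat bundle on $M$ such that $H^\bullet(Z,F)$ is admissible. After a
finite dimensional correction, the positive degree part of the analytic torsion
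form becomes closed. It defines the classes $\BL_p(M/S,F)\in H^{2p}(S)$,
$p\geqslant1$, of \cite{pzz}; we recall the definition in \S\ref{s-con}. Let
$\IK_p(M/S,F)\in H^{2p}(S)$ be the Igusa-Klein class. We omit $F$ when it is the
trivial line bundle. We write $e(TZ)$ for the Euler class of the vertical
tangent bundle and $\mathrm{ch}(TZ)$ for the Chern character of $TZ\otimes\C$.

\medskip
\noindent\textbf{The comparison theorem.}
Our aim is a new proof of the following result \cite[Thm.~0.1]{pzz}.

\begin{thm}\label{t-main}
Assume that $TZ$ is oriented and that $H^\bullet(Z)$ is unipotent. Then, for
every $k\geqslant1$, we have in $H^{4k}(S)$
\begin{equation}\label{e-main}
\frac{2^{4k}((2k)!)^2}{(4k+1)!}\,\BL_{2k}(M/S)
=-\frac{(2k)!}{(2\pi)^{2k}}\,\IK_{2k}(M/S)
+\frac{\zeta'(-2k)}{2}\Big[\int_Z e(TZ)\,\mathrm{ch}(TZ)\Big]^{[4k]}.
\end{equation}
\end{thm}

The argument allows unitary coefficients, so it also gives the twisted version
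\cite[Thm.~0.2]{pzz}. A connected space is called simple if its fundamental
group acts trivially on all its homotopy groups.

\begin{thm}\label{t-tw}
Assume that $\pi_1(S)$ is finite, $Z$ is simple, $TZ$ is oriented, $F$ has
finite holonomy and $H^\bullet(Z,F)$ is unipotent. Then, for every
$p\geqslant1$,
\begin{equation}\label{e-tw}
\frac{4^p(p!)^2}{(2p+1)!}\,\BL_p(M/S,F)
=-\frac{p!}{(2\pi)^p}\,\IK_p(M/S,F)
+\frac{\zeta'(-p)\rk F}{2}\Big[\int_Z e(TZ)\,\mathrm{ch}(TZ)\Big]^{[2p]}.
\end{equation}
The last term vanishes for odd $p$.
\end{thm}

\noindent\textbf{Idea of the proof.}
Cut $M$ fiberwise into $M_1$ and $M_2$. Additivity says that the union of the
doubles $DM_1\sqcup DM_2$ has the same torsion class as $M\sqcup M$. The two
doubles have the same neck, so there a form is a pair of forms, and we can
rotate the pair. This gives flat superconnections
\[
A_s=d+s\,d\theta\wedge\begin{pmatrix}0&-1\\1&0\end{pmatrix},
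\qquad 0\leqslant s\leqslant\pi/2,
\]
where the function $\theta$ increases by $1$ across the neck. At $s=\pi/2$ the
four halves have been reconnected into $M\sqcup M$. For $s>0$ the $A_s$ are
conjugate by explicit bounded operators, so varying $s$ amounts to varying a
metric, and the torsion class is constant. At $s=0$ the cohomology may jump,
but the eigenvalues tending to zero vanish to first order exactly. Dominated
convergence then shows that the torsion class is continuous there.

The closest earlier work concerns a single manifold. The family $A_s$ is a
doubled form of Vishik's moving boundary conditions \cite{vi}. The use of a
gauge transformation to fix the domain comes from Br\"uning and Lesch
\cite{brl} and from Lesch's proof of the gluing formula for the Ray-Singer
torsion \cite{le}. Rotating two necks is also familiar from relative index
theory \cite{bu1}, and small eigenvalues produce the Mayer-Vietoris sequence in
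\cite{pzz2,yan} as they do here. What we add is the argument for families,
including the passage through $s=0$, and a short treatment of the correction
terms.

We quote the foundations of \cite{bl}, Ma's theorem, and the topological
uniqueness theorems of Igusa and (for Theorem \ref{t-tw} only) of Ohrt. These
are also inputs of \cite{pzz}, whose deduction of the theorems from the axioms
we follow. No result of \cite{pzz} and no gluing formula is used.

\medskip
\noindent\textbf{Notations.}
A real cohomology class is determined by its periods. We therefore fix a smooth
singular cycle $\sigma$ in $S$ of dimension $2p>0$, and replace $S$ by a compact
manifold containing it. All estimates are uniform on $S$. We write
$\alpha^{[j]}$ for the degree $j$ part of a form $\alpha$, and $\varphi$ for the
operator multiplying $j$-forms by $(2\pi i)^{-j/2}$. For a form $K$ on $S$ with
values in trace class operators on a graded bundle, put
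\[
\langle K\rangle=\int_\sigma\varphi\Str[K].
\]
Brackets of operators are supercommutators, $N$ is the number operator,
$\|\cdot\|_m$ is the Schatten norm, and $f(z)=ze^{z^2}$.

\section{Preliminaries}

\subsection{Torsion forms}\label{s-tf}
The facts in this subsection are from \cite[\S\S I--III]{bl}.

For a flat bundle $(E,\n)$ on $S$ with a Hermitian metric $g$, put
$\omega(E,g)=g^{-1}\n g$ and
$f(E,g)=(2\pi i)^{1/2}\varphi\Str f(\frac12\omega(E,g))$. For a path of metrics
$g_\ell$, the number
\begin{equation}\label{e-cs}
\tf(g_0,g_1)=\int_0^1\Big\langle\tfrac12\,g_\ell^{-1}\dot g_\ell\,
f'\big(\tfrac12\omega(E,g_\ell)\big)\Big\rangle\,d\ell
\end{equation}
is real and depends only on the endpoints.

We consider two kinds of flat superconnection $A$ on a graded Hermitian bundle
$(E,g)$.
\begin{itemize}
\item[(a)] $(E,\n,v)$ is a finite complex of flat bundles of finite rank, and
$A=v+\n$.
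\item[(b)] $E=\Omega^\bullet(Z,F)$, with the $L^2$-metric defined by a metric
$g^{TZ}$ and a flat metric $g^F$. A horizontal bundle $T^HM$, with curvature
$\mathcal T$, splits the de Rham operator of $M$ as $A=v+\n+i_{\mathcal T}$,
where $v=d^Z$.
\end{itemize}
Let $A_t^*$ be the adjoint superconnection of $A_t=t^{N/2}At^{-N/2}$. Then
\begin{gather*}
X_t:=\tfrac12(A_t^*-A_t)=\sqrt t\,D+W_t,\\
D=\tfrac12(v^*-v),\qquad
W_t=\tfrac12\omega-\tfrac1{2\sqrt t}(\mathcal T^*\!\wedge+\,i_{\mathcal T}),
\qquad\omega=\n^*-\n,
\end{gather*}
with $\mathcal T=0$ in case (a). The operator $D$ is skew-adjoint, and $W_t$ is
bounded and has positive form degree on $S$. Let $P$ be the orthogonal
projection onto $H=\ker D$, which we identify with the cohomology of $v$. The
flat connection of $H$ is $P\n$, and the induced metric $g^H$ satisfies
$\omega(H,g^H)=P\omega P$.

We only use the positive degree part of the torsion form. It is the real even
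form given by the absolutely convergent integral
\begin{equation}\label{e-T}
\T=-\int_0^\infty\varphi\Str\big[\tfrac N2f'(X_t)\big]^{[>0]}\,\frac{dt}t .
\end{equation}
We denote it by $\T(E,v,g)$ in case (a) and by $\T(M/S,F)$ in case (b). In
degrees greater than $1$,
\begin{equation}\label{e-dT}
d\T(E,v,g)=f(E,g)-f(H,g^H),\qquad d\T(M/S,F)=-f(H,g^H).
\end{equation}
Applied over $S\times[0,1]$, the first formula gives
\begin{equation}\label{e-anom}
\int_\sigma\T(E,v,g_1)-\int_\sigma\T(E,v,g_0)=\tf(g_0,g_1)-\tf(g_0^H,g_1^H).
\end{equation}

\subsection{A resolvent estimate}
The next lemma is a quantitative form of the large time limit in
\cite[Thm.~2.13]{bl}. We work at one point of $S$. Consider triples $(\Pi,D,W)$,
where $\Pi$ is an orthogonal projection in a Hilbert space, $D$ is a
skew-adjoint operator on $\im\Pi$, and $W$ is a bounded operator with
coefficients in $\Lambda^{>0}(T^*S)$. Put $X=D+\Pi W\Pi$ and $R=(2-D)^{-1}\Pi$.
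Functions of $X$ are extended by zero on $\ker\Pi$.

\begin{lem}\label{l-res}
Let $m\geqslant1$ be an integer. If two triples satisfy
$\|R_j\|_m\leqslant C_0$ and $\|W_j\|\leqslant C_0$ for $j=0,1$, then
\[
\|f'(X_0)-f'(X_1)\|_1\leqslant C\big(\|R_0-R_1\|+\|W_0-W_1\|\big),
\]
where $C$ depends only on $m$, $C_0$ and $\dim S$.
\end{lem}

\begin{proof}
Put $\eta=\|R_0-R_1\|+\|W_0-W_1\|$ and $R_j(z)=(z-D_j)^{-1}\Pi_j$. The finite sum
\[
Q_j(z):=(z-X_j)^{-1}\Pi_j=\sum_{l=0}^{\dim S}R_j(z)\big(W_jR_j(z)\big)^l
\]
is uniformly bounded for $|\mathrm{Re}\,z|\geqslant1$. It also shows that
$Q_j:=Q_j(2)$ satisfies $\|Q_j\|_m\leqslant C$ and $\|Q_0-Q_1\|\leqslant C\eta$.
By H\"older's inequality, $\|Q_j^{m+1}\|_1\leqslant C$ and
$\|Q_0^{m+1}-Q_1^{m+1}\|_1\leqslant C\eta$. By the resolvent identity,
\[
Q_0(z)-Q_1(z)=\big(1+(2-z)Q_0(z)\big)(Q_0-Q_1)\big(1+(2-z)Q_1(z)\big),
\]
which has norm at most $C(1+|z|)^2\eta$. It remains to insert these bounds in
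\[
f'(X_j)=\frac1{2\pi i}\int_{\mathrm{Re}\,z=\pm1}
(2-z)^{m+1}f'(z)\,Q_j(z)\,Q_j^{m+1}\,dz,
\]
where $f'$ has Gaussian decay along the contour.
\end{proof}

Return to \S\ref{s-tf}, and suppose that the nonzero eigenvalues of $D$ have
modulus at least $\mu\in(0,1]$. For $t\geqslant1$ and $m>\dim Z$ we have
$\|(2-\sqrt tD)^{-1}\|_m\leqslant\|(2-D)^{-1}\|_m<\infty$. Comparing the triples
$(1,\sqrt tD,W_t)$ and $(P,0,\omega/2)$, we get
\begin{equation}\label{e-large}
\big\|f'(X_t)-f'(\tfrac12P\omega P)P\big\|_1\leqslant\frac C{\mu\sqrt t},
\qquad
\big|\langle Nf'(X_t)\rangle\big|\leqslant\frac C{\mu\sqrt t}
\qquad(t\geqslant1).
\end{equation}
The second bound follows from the first, because $P\omega P$ preserves the
grading and positive even powers of a matrix of $1$-forms have trace zero.

\subsection{Filtrations with unitary factors}
Let $(E,g)$ be an admissible flat bundle with a Hermitian metric. A family of
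metrics $h_\e$, defined for small $\e>0$, will be called \emph{almost flat} if,
for some $C,\delta>0$,
\[
\e^Cg\leqslant h_\e\leqslant\e^{-C}g,\qquad
|\omega(E,h_\e)|_{h_\e}\leqslant C\e^\delta .
\]
The usual rescaling of a filtered bundle produces such a family. Split smoothly
an increasing filtration whose factors $\Gr_jE$ have flat metrics $g_j$, and put
\begin{equation}\label{e-h}
h_\e=\bigoplus_j\e^{-j}g_j .
\end{equation}
The diagonal part of $\n$ preserves $h_\e$. The remaining part lowers $j$, so
its $h_\e$-norm is $O(\e^{1/2})$.

Now let $g_0,g_1$ be any metrics with $|\omega(E,g_j)|_{g_j}\leqslant\lambda$ and
$\Lambda^{-1}g_0\leqslant g_1\leqslant\Lambda g_0$. Along the segment
$g_\ell=(1-\ell)g_0+\ell g_1$ we have
\begin{equation}\label{e-seg}
|\omega(E,g_\ell)|_{g_\ell}\leqslant\lambda,\qquad
\int_0^1\|g_\ell^{-1}\dot g_\ell\|_1\,d\ell\leqslant\rk E\cdot\log\Lambda .
\end{equation}
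Indeed, the first inequality means that
$-\lambda g_\ell\leqslant\n_Ug_\ell\leqslant\lambda g_\ell$ for all unit vectors
$U\in TS$, which is a convex condition. The second is seen by diagonalizing
$g_1$ with respect to $g_0$.

\begin{prop}\label{p-c}
The limit $c(E,g)=\lim_{\e\to0}\tf(h_\e,g)$ exists and is the same for all almost
flat families. It vanishes if $g$ is flat, and
\begin{equation}\label{e-c}
c(E,g_1)-c(E,g_0)=\tf(g_0,g_1),\qquad\lim_{\e\to0}c(E,h_\e)=0 .
\end{equation}
Extend $c$ to graded bundles by alternating sums. Then every complex $(E,v)$ of
admissible bundles satisfies
\begin{equation}\label{e-Tc}
\int_\sigma\T(E,v,g)=c(E,g)-c(H,g^H).
\end{equation}
\end{prop}

\begin{proof}
Let $h_\e,h'_\e$ be almost flat. By \eqref{e-cs} and \eqref{e-seg}, and because
$p>0$, we have $\tf(h_\e,h'_{\e'})=O(\e^\delta|\log\e|)$ for
$\e/2\leqslant\e'\leqslant\e$ and some $\delta>0$. These bounds are summable over
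dyadic $\e$. Hence the limit exists and is independent of the family. Formulas
\eqref{e-c} follow, and for flat $g$ we may take $h_\e=g$.

By \eqref{e-anom} and \eqref{e-c}, the difference of the two sides of
\eqref{e-Tc} is independent of $g$. Put $I^q=v(E^{q-1})$. Splitting smoothly the
flat filtration $I^q\subseteq\ker v\subseteq E^q$, we write
$E^q=I^q\oplus H^q\oplus I^{q+1}$, so that $v$ is the identity from the last
summand of $E^q$ to the first summand of $E^{q+1}$. Filter each of
$H^0,I^1,H^1,I^2,\dots$ with unitary factors, number all the factors
consecutively in this order, and apply \eqref{e-h}. We obtain almost flat
metrics $h_\e$ on $E$ which induce almost flat metrics on $H$. So for $g=h_\e$
the right side of \eqref{e-Tc} tends to $0$.

For these metrics the spectrum of $D$ lies in $\{0,\pm i/2\}$, and $\omega\to0$.
Thus $\langle Nf'(X_t)\rangle$ tends to $0$ for each $t$. It is bounded by
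$C\min(t^{1/2},t^{-1/2})$, by \eqref{e-large} and because it vanishes at $t=0$.
So the left side tends to $0$ too.
\end{proof}

We write $c(E)$ when the metric is understood. The next lemma allows the flat
connection to vary.

\begin{lem}\label{l-cont}
Let $\n_s$, $0\leqslant s<s_0$, be a smooth family of admissible flat connections
on a Hermitian bundle $(E,g)$. Suppose that for $s>0$ there are flat
isomorphisms $\gamma_s:E'\to(E,\n_s)$, where $E'$ is a fixed flat bundle with a
fixed metric, such that $\|\gamma_s^{\pm1}\|=O(s^{-1/2})$. Then
$c(\n_s,g)\to c(\n_0,g)$ as $s\to0$.
\end{lem}

\begin{proof}
Replacing $\e$ by a small power of $s$ in \eqref{e-h}, we find an almost flat
family $h_s$ for $\n_0$ with $s^{1/4}g\leqslant h_s\leqslant s^{-1/4}g$. For every
metric on the segment from $h_s$ to $g$, the norm of $\n_s-\n_0$ is
$O(s^{3/4})$, so the forms $\omega$ of the two connections differ by
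$O(s^{3/4})$. In particular $\gamma_s^*h_s$ is an almost flat family on $E'$, and
$c(\n_s,h_s)\to0$. By \eqref{e-cs}, \eqref{e-seg} and \eqref{e-c},
\[
c(\n_s,g)-c(\n_s,h_s)=\tf_{\n_s}(h_s,g)
=\tf_{\n_0}(h_s,g)+O\big(s^{3/4}|\log s|\big)\longrightarrow c(\n_0,g).\qedhere
\]
\end{proof}

\subsection{The uniqueness theorems of Igusa and Ohrt}
Consider the following axioms for a class $\tau(M/S,F)\in H^{2p}(S)$ attached to
fibrations with closed oriented fiber.

\smallskip
\noindent\textbf{Naturality.} The class $\tau$ commutes with pull-back by smooth
maps $S'\to S$.

\smallskip
\noindent\textbf{Additivity.} If $M$ is the union of two fibrations $M_1,M_2$
along their common vertical boundary, and $DM_j$ is the fiberwise double of
$M_j$, then
\begin{equation}\label{e-add}
2\tau(M/S,F)=\tau(DM_1/S,F)+\tau(DM_2/S,F).
\end{equation}

\noindent\textbf{Transfer.} If $q:V\to M$ is the sphere bundle of an oriented
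real vector bundle of rank $n+1$, then
\begin{equation}\label{e-tr}
\tau(V/S,q^*F)=\chi(\Sp^n)\,\tau(M/S,F)+\int_Ze(TZ)\,\tau(V/M,q^*F).
\end{equation}

Let $L$ be the tautological line bundle on a complex projective space of large
dimension. Let $\Sp^1(L)$ and $\Sp^2(L)$ be the sphere bundles of $L$ and
$L\oplus\R$. For $\alpha^n=1$, let $F_\alpha$ be the flat line bundle on
$\Sp^1(L^n)$ which has holonomy $\alpha$ along the fibers and pulls back to the
trivial one on $\Sp^1(L)$.

\begin{thm}[Igusa {\cite[\S\S3--4]{ig2}}]\label{t-ig}
Let $p=2k>0$. Consider only trivial $F$, and only fibrations (including $M_1$
and $M_2$) with unipotent fiberwise cohomology. A class satisfying the three
axioms is zero if it vanishes on $\Sp^1(L)$ and $\Sp^2(L)$. The classes
$\IK_{2k}$ and $[\int_Ze(TZ)\mathrm{ch}(TZ)]^{[4k]}$ satisfy the axioms, and
\begin{equation}\label{e-iks}
\IK_{2k}\big(\Sp^n(L)\big)=(-1)^{k+n}\zeta(2k+1)\frac{c_1(L)^{2k}}{(2k)!},
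\qquad n=1,2.
\end{equation}
\end{thm}

\begin{thm}[Ohrt \cite{ohrt}]\label{t-ohrt}
Consider bundles $F$ with finite holonomy. Suppose that $\tau$ satisfies the
three axioms and the following conditions:
\begin{itemize}
\item[(i)] it vanishes if $p$ is odd and $F$ is trivial;
\item[(ii)] it is additive in $F$;
\item[(iii)] $\tau(M'/S,F)=\tau(M/S,q_*F)$ for finite coverings $q:M'\to M$;
\item[(iv)] $n^{-p}\tau(\Sp^1(L^n),F_\alpha)$ is continuous in the root of unity
$\alpha$.
\end{itemize}
Then, on the pairs $(M/S,F)$ of Theorem \ref{t-tw}, $\tau$ is a fixed linear
combination of $\IK_p$ and $\rk F\,[\int_Ze(TZ)\mathrm{ch}(TZ)]^{[2p]}$.
\end{thm}

Both authors take $S$ compact. This is no restriction, since a cycle factors
through a compact manifold, which can be given the same fundamental group as $S$
when that group is finite. With $\mathrm{Li}_j(\alpha)=\sum_{l\geqslant1}\alpha^l/l^j$,
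Igusa's computation for circle bundles (see \cite[\S3]{ohrt}) reads
\begin{equation}\label{e-ikc}
\IK_p\big(\Sp^1(L^n),F_\alpha\big)
=-\frac1{p!}\,\mathrm{Re}\big(i^{-p}\mathrm{Li}_{p+1}(\alpha)\big)\,c_1(L^n)^p .
\end{equation}

\section{Analytic torsion class}

\subsection{Construction}\label{s-con}
Let $0=E_0\subseteq\dots\subseteq E_r=E$ be a filtration by flat subbundles, with
metrics given on $E$ and on the factors. Following \cite[Def.~3.1]{ma}, put
\[
\T(E,\Gr E)=-\sum_j\T\big(0\to E_{j-1}\to E_j\to\Gr_jE\to0\big),
\]
where $E_{j-1}$ is placed in degree $0$. If $E$ is admissible, then by
\eqref{e-Tc} the sum telescopes:
\begin{equation}\label{e-gr}
\int_\sigma\T(E,\Gr E)=c(E)-c(\Gr E).
\end{equation}

Let $H=H^\bullet(Z,F)$ be admissible, and give it the $L^2$-metric. Choose
filtrations of the $H^q$ with unitary factors, and flat metrics on the factors.
By \eqref{e-dT}, the form
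\[
\T(M/S,F)+\sum_q(-1)^q\T(H^q,\Gr H^q)
\]
is closed. Its cohomology class is, by definition \cite{pzz}, the class
$\BL(M/S,F)$. By \eqref{e-gr},
\begin{equation}\label{e-tau}
\int_\sigma\BL(M/S,F)=\int_\sigma\T(M/S,F)+c(H).
\end{equation}
So the class does not depend on the filtrations or on the metrics of their
factors. Closedness over $S\times[0,1]$ shows that it is independent of $T^HM$
and $g^{TZ}$. It is independent of $g^F$, because two flat metrics differ by a
flat automorphism. Naturality is clear.

\subsection{Additivity}
Let $M=M_1\cup_\Sigma M_2$, and let $Z_1,Z_2,Y$ be the fibers of
$M_1,M_2,\Sigma$. Assume that $H^\bullet(Z_1,F)$, $H^\bullet(Z_2,F)$ and
$H^\bullet(Y,F)$ are admissible. For oriented fibers the third condition follows
from the first, by Poincar\'e duality and the exact sequence of $(Z_1,Y)$. By
Mayer-Vietoris, the fiberwise cohomologies of $M$, $DM_1$ and $DM_2$ are
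admissible.

\begin{thm}\label{t-add}
The class $\BL$ satisfies \eqref{e-add}.
\end{thm}

\begin{proof}
\textbf{Step 1.} We construct the rotation.

Choose horizontal bundles and vertical metrics on $M_1$ and $M_2$ which, on
collars $[0,3)\times\Sigma$, are products built from the same data on $\Sigma$.
Trivialize $F$ in the collar direction by parallel transport. These choices
induce data on $M$ and on $\widetilde M=DM_1\sqcup DM_2$. Each double contains a
neck $(-3,3)\times\Sigma$, with first coordinate $u$. We extend $u$ continuously
to $\widetilde M$ by the values $\pm3$. Let $\rho$ be the action on forms of the
reflection of the two doubles, which changes $u$ to $-u$.

On the two necks, a form on $\widetilde M$ is a pair of forms on
$(-3,3)\times\Sigma$. Let $J(w_1,w_2)=(-w_2,w_1)$. Fix a smooth odd function
$\theta(u)$ equal to $1/2$ for $u\geqslant1$, and set
\[
\beta=d\theta\wedge J,\qquad A_s=d+s\beta
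\quad\text{on }\Omega^\bullet(\widetilde M,F),\qquad 0\leqslant s\leqslant\pi/2 .
\]
Then $A_s^2=0$. Since $d\theta$ is vertical, $A_s=v_s+\n+i_{\mathcal T}$ with
$v_s=v_0+s\beta$. Define $D_s$, $X_{s,t}$, $H_s$ and $P_s$ from $A_s$ as in
\S\ref{s-tf}. We have
\[
X_{s,t}=\sqrt t\,D_s+W_t,\qquad D_s=D_0+sB,\qquad B=\tfrac12(\beta^*-\beta).
\]
The operator $B$ is bounded on every Sobolev space. So elliptic regularity and
Hodge theory hold for $D_s$, and $K_{s,t}=f'(X_{s,t})$ is a smooth family of
smoothing operators. The norms $\|(2-D_s)^{-1}\|_m$ are bounded, so the constants
in Lemma \ref{l-res} and \eqref{e-large} are uniform in $s$. Put
\[
a(s,t)=\big\langle\tfrac N2K_{s,t}\big\rangle,\qquad
T(s)=-\int_0^\infty a(s,t)\,\frac{dt}t .
\]
Steps 2 and 3 will show that $H_s$ is an admissible flat bundle and, together
with \eqref{e-large}, that this integral converges. We shall prove that
$T(s)+c(H_s)$ is independent of $s$. By \eqref{e-tau}, its value at $s=0$ is the
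period of the right side of \eqref{e-add}.

\medskip
\noindent\textbf{Step 2.} We identify $A_{\pi/2}$ and conjugate it to $A_s$ for
$s>0$.

The odd function $\kappa=\theta-\frac12\sgn u$ is supported in
$\{|u|\leqslant1\}$. So $U_s=e^{s\kappa J}$, extended by the identity, is a
unitary operator, and $A_s=U_s^{-1}dU_s$ away from $\{u=0\}$. A form $w$ is smooth
exactly when $\eta=U_sw$ has the property that $\eta|_{u>0}$ and
$e^{-sJ}\eta|_{u<0}$ join smoothly. For $s=\pi/2$ this says that
\[
\big(\eta_1|_{u>0},\ \eta_2|_{u<0}\big)\qquad\text{and}\qquad
\big(\eta_2|_{u>0},\ -\eta_1|_{u<0}\big)
\]
are two smooth forms on $M$. Thus $A_{\pi/2}$ is unitarily equivalent to the de
Rham superconnection of $M\sqcup M$, and $T(\pi/2)+c(H_{\pi/2})$ is the period of
the left side of \eqref{e-add}.

If a form $w$ is smooth up to $\{u=0\}$ from each side, let $w_\pm$ be its
pull-back to $\{u=0\}$ from the side $\pm u>0$. Let $\mathcal L$ be the space of
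such forms with $w_+=w_-$. By Stokes' formula, the piecewise exterior derivative
on $\mathcal L$ is the derivative in the sense of distributions. It preserves
$\mathcal L$. For $\eta=U_sw$ we have $\eta_\pm=e^{\mp sJ/2}w_\pm$, so the
condition $w_+=w_-$ becomes
\[
\eta_+-\eta_-=-\tan(s/2)\,J(\eta_++\eta_-).
\]
Since $(\rho\eta)_\pm=\eta_\mp$, we can change $s$ in this condition by rescaling
the two eigenspaces of $\rho$. Precisely, for $0<s\leqslant\pi/2$ the operator
\[
\Gamma_s=U_s^{-1}\,\big(\tan\tfrac s2\big)^{-\rho/2}\,U_{\pi/2}
\]
is an automorphism of $\mathcal L$. As $\rho$ commutes with $d$, we have
$A_s\Gamma_s=\Gamma_sA_{\pi/2}$. Differentiating, we find on $\mathcal L$
\begin{equation}\label{e-G}
\partial_sA_s=[G_s,A_s],\qquad
G_s=\dot\Gamma_s\Gamma_s^{-1}=-\kappa J-\frac{\rho_s}{2\sin s},\qquad
\rho_s=U_s^{-1}\rho U_s=e^{-2s\kappa J}\rho .
\end{equation}
Here $\kappa J$ is skew-adjoint and $\rho_s$ is self-adjoint, so
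$G_s+G_s^*=-\rho_s/\sin s$.

The operators $\Gamma_s^{\pm1}$ act fiberwise, commute with $N$ and $\n$, and have
$L^2$-norm $O(s^{-1/2})$. They send smooth forms into $\mathcal L$, hence into the
domain of the $L^2$-closure of the fiberwise differential. So $\Gamma_s$
intertwines the closures of $v_{\pi/2}$ and $v_s$. It therefore induces a flat
isomorphism on cohomology,
\[
\gamma_s=P_s\Gamma_s:H_{\pi/2}\to H_s,\qquad
\gamma_s^{-1}=P_{\pi/2}\Gamma_s^{-1},\qquad\|\gamma_s^{\pm1}\|=O(s^{-1/2}).
\]
For $h\in H_{\pi/2}$, write $\gamma_sh=\Gamma_s(h+e_s)$, with $e_s$ in the closed
subspace $\im v_{\pi/2}$. Then
$\partial_s(\gamma_sh)-G_s\gamma_sh=\Gamma_s\dot e_s$ lies in $\im v_s$, which is
orthogonal to $H_s$. Hence the metrics $g_s=\gamma_s^*g^{H_s}$ satisfy
\begin{equation}\label{e-gs}
g_s^{-1}\dot g_s=\gamma_s^{-1}P_s(G_s+G_s^*)\gamma_s .
\end{equation}

\medskip
\noindent\textbf{Step 3.} We show that, as $t\to0$ and uniformly in
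$s\in[0,\pi/2]$,
\begin{equation}\label{e-small}
a(s,t)-a(0,t)=O(t^\infty),\qquad\langle\rho_sK_{s,t}\rangle=O(t^\infty).
\end{equation}

We use finite propagation speed, as in \cite{cgt}. With $X=X_{s,t}$,
\[
K_{s,t}=\frac1{4\sqrt\pi}\int_\R r^2e^{-r^2/4}e^{rX}\,dr .
\]
Cut the integral off smoothly to $|r|\leqslant t^{-1/2}$. This changes it by
$O(t^\infty)$ in trace norm. Indeed, the finite expansions in powers of $W_t$
give $\|e^{rX}\|\leqslant C(1+|r|/\sqrt t)^{\dim S}$ and
$\|(2-X)^{-m}\|_1=O(t^{-C})$, and we integrate by parts using
$e^{rX}=(2-X)^{-m}(2-\partial_r)^me^{rX}$.

The terms of order zero in $X$ commute with functions of $u$. So for
$|r|\leqslant t^{-1/2}$ the wave operator $e^{rX}$ moves supports by at most $1/2$
in the variable $u$. Now $X_{s,t}=X_{0,t}$ on $\{|u|>1\}$, and
$X_{s,t}=e^{-s\theta J}X_{0,t}e^{s\theta J}$ on $\{|u|<3\}$. Let $\psi$ be the
characteristic function of $\{|u|\leqslant2\}$, and write $\equiv$ for equality
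up to $O(t^\infty)$ in trace norm. Then
\[
K_{s,t}(1-\psi)\equiv K_{0,t}(1-\psi),\qquad
\psi K_{s,t}\psi\equiv e^{-s\theta J}\psi K_{0,t}\psi\,e^{s\theta J}.
\]
This gives the first estimate in \eqref{e-small}.

On $\{|u|>2\}$ the operator $\rho_s=\rho$ exchanges $\{u>2\}$ and $\{u<-2\}$, so
this region contributes $O(t^\infty)$ to $\langle\rho_sK_{s,t}\rangle$. On the
necks,
\[
e^{s\theta J}\rho_se^{-s\theta J}=\big(\cos s+\sin s\,\sgn(u)J\big)\rho .
\]
The term with $J$ contributes nothing to the trace, since $J$ exchanges the two
doubles while $\rho$ and $K_{0,t}$ preserve each of them. Thus
$\langle\rho_sK_{s,t}\rangle=\cos s\,\langle\rho K_{0,t}\rangle+O(t^\infty)$.

Finally $\langle\rho K_{0,t}\rangle=0$, by the McKean-Singer argument. Write
$f'(z)=\phi(z^2)$ and $X^\ell=\sqrt tD_0+\ell W_t$. As $\rho$ commutes with $D_0$
and $W_t$,
\[
\partial_\ell\Str\big[\rho f'(X^\ell)\big]
=\Str\big[X^\ell,\ \rho W_t\,\phi'\big((X^\ell)^2\big)\big]=0,
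\]
and at $\ell=0$ the supertrace has degree zero on $S$.

\medskip
\noindent\textbf{Step 4.} We show that $T(s)+c(H_s)$ is constant on $(0,\pi/2]$.

Over $S\times(0,\infty)$, consider the flat superconnection
$\mathbb A=t^{N/2}(A_s+dt\,\partial_t)t^{-N/2}$. Then
$\mathbb X:=\frac12(\mathbb A^*-\mathbb A)=X_{s,t}+\frac N{2t}dt$, and the
coefficient of $dt$ in $\Str f(\mathbb X)$ is $\frac1t\Str[\frac N2K_{s,t}]$. By
\eqref{e-G} and its adjoint,
\[
2\,\partial_s\mathbb X=[\mathbb A,G_s]+[\mathbb A^*,G_s^*]
\]
as operators from smooth forms to distributions. Both $\mathbb A$ and
$\mathbb A^*$ commute with $\mathbb X^2=-\frac14[\mathbb A,\mathbb A^*]$, hence
with $f'(\mathbb X)$. Therefore
\begin{equation}\label{e-var}
\partial_s\Str f(\mathbb X)=\Str\big[(\partial_s\mathbb X)f'(\mathbb X)\big]
=d\Str\big[\tfrac12(G_s+G_s^*)f'(\mathbb X)\big].
\end{equation}
The jump of $G_s$ at $u=0$ does not affect this computation. In local
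trivializations by horizontal transport, $G_s$ is independent of the base point.
Each trace pairs a distribution kernel with the smooth kernel of $f'(\mathbb X)$,
so moving a vertical differential operator around the trace is the definition of
its action on distributions.

Put $b(s,t)=\langle\frac12(G_s+G_s^*)K_{s,t}\rangle$. Integrating the coefficient
of $dt$ in \eqref{e-var} over $\sigma$ gives
\[
t^{-1}\partial_sa=\partial_tb .
\]
As $t\to0$, $b(s,t)\to0$ by \eqref{e-small}. As $t\to\infty$, by \eqref{e-large}
and \eqref{e-gs}, $b(s,t)$ tends to the integrand of \eqref{e-cs} for the path
$g_s$. Both limits are uniform on $[s_1,\pi/2]$ for $s_1>0$, since there
$\ker D_s$ has constant rank and so $D_s$ has a uniform spectral gap.
Integrating over $[s_1,\pi/2]\times(0,\infty)$, we obtain
\[
T(s_1)-T(\pi/2)=\tf(g_{s_1},g_{\pi/2})=c(H_{\pi/2})-c(H_{s_1}).
\]

\medskip
\noindent\textbf{Step 5.} We show that $T(s)+c(H_s)$ is continuous at $s=0$.

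The operator $\beta$ induces a flat differential $\beta_H=P_0\beta P_0$ on $H_0$.
Splitting into $\rho$-even and $\rho$-odd classes, and omitting $F$, we have
\[
H_0=\big(H^\bullet(Z_1)\oplus H^\bullet(Z_2)\big)\oplus
\big(H^\bullet(Z_1,Y)\oplus H^\bullet(Z_2,Y)\big).
\]
Up to sign, $\beta_H$ restricts a class to $Y$ and multiplies it by the Thom form
$d\theta$ in the other double. So it kills the odd classes. On the even ones it
is given by nonzero multiples of the connecting maps
$H^\bullet(Z_1)\to H^{\bullet+1}(Z_2,Y)$ and
$H^\bullet(Z_2)\to H^{\bullet+1}(Z_1,Y)$ of the pairs $(Z,Z_1)$ and $(Z,Z_2)$. Let
$H_+\subseteq H_0$ be the kernel of $D_H=P_0BP_0$, that is, the cohomology of
$\beta_H$. The exact sequences of the two pairs and Step 2 give
\begin{equation}\label{e-rank}
\rk H_+=2\rk H^\bullet(Z)=\rk H_s\qquad(s>0).
\end{equation}

For small $s\geqslant0$, let $\Pi_s$ be the spectral projection of $D_0+sB$ for a
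small fixed disc around $0$. It is smooth in $s$ and on $S$, and $\Pi_0=P_0$. The
operator $\Pi_sD_s\Pi_s$ vanishes at $s=0$, with derivative $D_H$. Hence
$s^{-1}D_s|_{\im\Pi_s}$ extends smoothly to $s=0$, with value $D_H$. By
\eqref{e-rank}, its kernel has constant rank. It follows that the nonzero
eigenvalues of $D_s$ have modulus at least $s/C$. It also follows that the
Hermitian bundles $H_s$, with their connections $P_s\n$, extend smoothly to
$s=0$ with value $H_+$. Trivializing this family unitarily in $s$ and applying
Lemma \ref{l-cont} in each degree, we get
\begin{equation}\label{e-limc}
\lim_{s\to0}c(H_s)=c(H_+).
\end{equation}

For $t\geqslant1$ and small $s>0$, Lemma \ref{l-res} and \eqref{e-large} give
\begin{equation}\label{e-three}
|a(s,t)-a(0,t)|\leqslant Cs\sqrt t,\qquad
|a(0,t)|\leqslant\frac C{\sqrt t},\qquad
|a(s,t)|\leqslant\frac C{s\sqrt t}.
\end{equation}
We split the integral $T(s)$ at $t=1/s$. By the first bound,
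$\int_1^{1/s}|a(s,t)-a(0,t)|\,dt/t=O(\sqrt s)$. On $(0,1]$, dominated convergence
applies by \eqref{e-small}. So the part $t\leqslant1/s$ tends to $T(0)$.

In the other part put $t=r/s^2$, so that $r\geqslant s$. The first two bounds in
\eqref{e-three} give $|a|\leqslant C(\sqrt r+s/\sqrt r)\leqslant2C\sqrt r$, and the
third gives $|a|\leqslant C/\sqrt r$. The minimum of these is integrable for
$dr/r$. For fixed $r$, treating $\im\Pi_s$ and its complement separately, we see
that
\[
\big(2-\sqrt r\,s^{-1}D_s\big)^{-1}\longrightarrow\big(2-\sqrt r\,D_H\big)^{-1}P_0
\]
in norm, while $W_{r/s^2}\to\omega/2$. By Lemma \ref{l-res},
\[
a(s,r/s^2)\longrightarrow
\Big\langle\tfrac N2f'\big(\sqrt r\,D_H+\tfrac12P_0\omega P_0\big)P_0\Big\rangle .
\]
This is the integrand of the torsion form of the complex $(H_0,\beta_H)$. By
dominated convergence and \eqref{e-Tc},
\[
\lim_{s\to0}T(s)=T(0)+\int_\sigma\T(H_0,\beta_H,g^{H_0})=T(0)+c(H_0)-c(H_+).
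\]
Adding \eqref{e-limc}, we get $T(s)+c(H_s)\to T(0)+c(H_0)$. With Step 4, the
values at $s=0$ and $s=\pi/2$ agree, which proves \eqref{e-add}.
\end{proof}

\subsection{Transfer}

\begin{thm}\label{t-tr}
If $H^\bullet(Z,F)$ is admissible, then $\BL$ satisfies \eqref{e-tr}.
\end{thm}

\begin{proof}
Give the fibers of $q:V\to M$ the unit round metric. Their cohomology with
coefficients in $q^*F$ is then isometric to two copies of $(F,g^F)$, in degrees
$0$ and $n$. In particular $\T(V/M,q^*F)$ represents $\BL(V/M,q^*F)$.

Let $H_V$ be the fiberwise cohomology of $(V/S,q^*F)$, and let
$(\mathcal E_r,d_r)$ be the fiberwise Leray spectral sequence, graded by total
degree. Thus $\mathcal E_2=H^\bullet(Z,F)\otimes H^\bullet(\Sp^n)$ and
$\mathcal E_\infty=\Gr H_V$, and all these bundles are admissible. We give
$\mathcal E_2$ and $H_V$ their $L^2$-metrics, and $\mathcal E_{r+1}$ the metric
induced by $\mathcal E_r$. As $g^F$ is flat, Ma's theorem \cite[Thm.~0.1]{ma} (see
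also \cite[\S3]{bu2}) states that, modulo exact forms,
\begin{align*}
\T(V/S,q^*F)={}&\chi(\Sp^n)\,\T(M/S,F)+\int_Ze(TZ,\n^{TZ})\,\T(V/M,q^*F)\\
&+\sum_{r\geqslant2}\T(\mathcal E_r,d_r)-\sum_j(-1)^j\T(H_V^j,\Gr H_V^j),
\end{align*}
where $e(TZ,\n^{TZ})$ is the Euler form. By \eqref{e-Tc} and \eqref{e-gr}, the
integral of the second line over $\sigma$ telescopes to
\[
c(\mathcal E_2)-c(H_V)=\chi(\Sp^n)\,c\big(H^\bullet(Z,F)\big)-c(H_V).
\]
Now \eqref{e-tr} follows from \eqref{e-tau}.
\end{proof}

\subsection{Circle bundles}
For $\alpha\neq1$ the next formula is \cite[Cor.~4.14]{bl}. We give the
computation because we need $\alpha=1$.

\begin{prop}\label{p-circ}
For $\alpha^n=1$ and $p\geqslant1$,
\[
\frac{4^p(p!)^2}{(2p+1)!}\,\BL_p\big(\Sp^1(L^n),F_\alpha\big)
=\frac1{(2\pi)^p}\,\mathrm{Re}\big(i^{-p}\mathrm{Li}_{p+1}(\alpha)\big)\,c_1(L^n)^p .
\]
\end{prop}

\begin{proof}
Take a connection form $\vartheta$ with integral $2\pi$ over each fiber, and the
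vertical metric $\vartheta^2$. With $R=d\vartheta$, the form $-R/2\pi$ represents
$c_1(L^n)$. Horizontal transport is isometric, so $\omega=0$ and $c(H)=0$. Let
$\iota$ be contraction with the unit vertical field. The vertical derivative has
eigenvalues $i\nu$, where $e^{-2\pi i\nu}=\alpha$, and on the corresponding
Fourier mode
\[
X_t=-\tfrac12\big(i\nu\sqrt t+R/\sqrt t\big)(\vartheta\wedge+\,\iota),\qquad
X_t^2=-\tfrac t4(\nu-iR/t)^2 .
\]
For $y>0$, Poisson summation gives
\[
-\Str\big[\tfrac N2e^{yX_t^2}\big]=\frac12\sum_\nu e^{-yt(\nu-iR/t)^2/4}
=\sqrt{\frac\pi{yt}}\,\sum_{l\in\mathbb Z}\alpha^l
e^{-4\pi^2l^2/(yt)}e^{-2\pi lR/t}.
\]
The term $l=0$ has degree zero. Since
$\Gamma(p+\frac12)=\sqrt\pi\,(2p)!/(4^pp!)$, the integral of the degree $2p$ part
against $dt/t$ is
\[
y^p\,\frac{(2p)!}{4^p(p!)^2}\,\Big(\frac{-R}{2\pi}\Big)^p\,
\frac12\sum_{l\neq0}\frac{\alpha^l}{l^p|l|}.
\]
As $f'(z)=(1+2\partial_y)e^{yz^2}|_{y=1}$, the torsion form is obtained by
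replacing $y^p$ with $2p+1$ and multiplying by $(2\pi i)^{-p}$.
\end{proof}

\subsection{Proofs of Theorems \ref{t-main} and \ref{t-tw}}

\begin{proof}[Proof of Theorem \ref{t-main}]
By Theorems \ref{t-add}, \ref{t-tr} and \ref{t-ig}, the difference of the two
sides of \eqref{e-main} satisfies Igusa's axioms. It is therefore enough to check
\eqref{e-main} on $\Sp^1(L)$ and $\Sp^2(L)$. Put $x=c_1(L)$.

On $\Sp^1(L)$ the Euler class vanishes. By Proposition \ref{p-circ} and
\eqref{e-iks}, both sides equal $(-1)^k(2\pi)^{-2k}\zeta(2k+1)x^{2k}$.

On $\Sp^2(L)$ with round fibers, the $L^2$-metric on cohomology is flat. The
torsion form vanishes because the fiber is oriented and even-dimensional
\cite[Thm.~3.26]{bl}. So the left side is zero. Since
$TZ\oplus\R=\pi^*(L\oplus\R)$, we have
$[\int_Ze(TZ)\mathrm{ch}(TZ)]^{[4k]}=4x^{2k}/(2k)!$. By \eqref{e-iks}, the right
side is
\[
\Big(-\frac{(-1)^k\zeta(2k+1)}{(2\pi)^{2k}}+\frac{2\zeta'(-2k)}{(2k)!}\Big)x^{2k},
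\]
which is zero by the functional equation of $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-tw}]
We check conditions (i)--(iv) of Theorem \ref{t-ohrt} for $\BL_p$. For trivial
$F$, the supertrace in \eqref{e-T} is a real form. The same holds in
\eqref{e-cs} when we compute $c(H)$, since an almost flat family $h_\e$ can be
replaced by the real family $h_\e+\overline h_\e$. But $\T$ and $\tf$ are real,
while $\varphi$ is imaginary in degree $2p$ for odd $p$. This gives (i).
Condition (ii) is clear. For (iii), pull back the horizontal bundle and the
metric to the covering; the two superconnections are then unitarily equivalent.
Condition (iv) follows from Proposition \ref{p-circ}.

Hence the difference of the two sides of \eqref{e-tw} is a fixed linear
combination of $\IK_p$ and $\rk F\,[\int_Ze(TZ)\mathrm{ch}(TZ)]^{[2p]}$. It
vanishes on every $(\Sp^1(L^n),F_\alpha)$, by Proposition \ref{p-circ} and
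\eqref{e-ikc}. Taking $\alpha=1$ for even $p$ and $\alpha=i$ for odd $p$, we see
that the coefficient of $\IK_p$ is zero. For odd $p$ the second class is zero.
For even $p$ its coefficient is zero, by the computation on $\Sp^2(L)$ above.
\end{proof}

\end{document}
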